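\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\C{\mathbf C}
\def\F{\mathbf F}
\def\I{\mathbf I}
\def\O{\mathcal O}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\one{\mathbf 1}
\def\tq{\mathsf q}
\def\Kbar{\overline K}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Nm{N}

\title{Positive $\mu$-invariants in anticyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\mu$-invariant of the anticyclotomic $\Z_p$-extension of
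every cyclic $p$-extension of an imaginary quadratic field, along with all
the elementary divisors that contribute to it. In degree $p$ the lower bound
from Iwasawa's construction is always attained, which answers a question of
Hubbard and Washington. The proof extracts a root from an elliptic unit and
studies its reduction at supersingular primes.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix a prime $p$ and an imaginary quadratic field $K$. Exactly one
$\Z_p$-extension of $K$ is Galois and nonabelian over $\Q$; this is the
{\it anticyclotomic\/} extension $K_\infty$. For a finite extension $F/K$ we
put $F_\infty=FK_\infty$, and we let $X(F)$ be the inverse limit of the
$p$-class groups of the layers $F_n$ of $F_\infty/F$. As a module over
$\Lambda=\Z_p[[\Gal(F_\infty/F)]]$, it is pseudo-isomorphic to
\begin{equation}\label{elementary}
\Lambda/p^{m_1}\oplus\cdots\oplus\Lambda/p^{m_k}\oplus X_0,
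\end{equation}
with $X_0$ finitely generated over $\Z_p$. The sum $\mu(F)=m_1+\cdots+m_k$ is
the coefficient $\mu$ in Iwasawa's formula
$\ord_p h(F_n)=\mu p^n+\lambda n+\nu$, valid for large $n$.

For cyclotomic $\Z_p$-extensions one expects $\mu=0$, and this is known for
abelian fields \cite{FW}. The anticyclotomic tower behaves differently. We
call a rational prime $q\ne p$ {\it nonsplit\/} if it is inert or ramified in
$K$. Such a prime splits completely in $K_\infty/K$, and Iwasawa \cite{Iw}
showed that ramifying enough completely split primes forces $\mu>0$. If $F/K$
is cyclic of degree $p$ and $s$ nonsplit primes ramify in it, his argument
gives
$$
\mu(F)\ge s-1.
$$
Hubbard and Washington \cite[Secs.\ 1 and 3]{HW} asked for the actual value of
$\mu$ in these examples, and in particular whether the bound is sharp. (They
count only inert primes in $s$. This makes no difference in their examples.)

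Our main result, Theorem \ref{main}, evaluates $\mu(F)$ for {\it every\/}
cyclic $p$-extension $F/K$. There is no condition on $K$ or on $p$. Let $e_q$
be the ramification index in $F/K$ of a nonsplit prime $q$, and let $g_q$ be
the number of primes of $F$ above $q$. We prove that, for each $i\ge1$, the
number of exponents $m_j\ge i$ in (\ref{elementary}) equals
$$
\sum_{q:\ p^i\mid e_q}g_q\ -\ \max_{q:\ p^i\mid e_q}g_q .
$$
In degree $p$ we find $\mu(F)=s-1$ whenever $s\ge1$. We also show, in Theorem
\ref{criterion}, that an arbitrary Galois $p$-extension $F/K$ has $\mu(F)>0$
if and only if at least two nonsplit primes ramify in it.

The closest earlier work is \cite{HW}. There $\mu$ is found for many
individual fields, with $K=\Q(\sqrt{-3})$, $p=3$ or $K=\Q(i)$, $p=2$, from the
class groups of the first layers. For $F=\Q(i,\sqrt{3\cdot17\cdot19})$ the
authors suspected that $\mu=s$; our formula rules this out. The case $F=K$, in
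which the formula gives $0$, is studied numerically in \cite{KW}. When $p$
splits in $K$ there is an analytic counterpart: under suitable hypotheses,
Finis \cite{Finis}, Hida \cite{Hida} and Hsieh \cite{Hsieh} compute the
$\mu$-invariant of the anticyclotomic Katz $p$-adic $L$-function from local
terms at the nonsplit primes. Our proof uses neither $p$-adic $L$-functions
nor a main conjecture.

Genus theory only sees the Galois invariants of the class group, so it gives
no upper bound for $\mu(F)$ when $s\ge2$, even if $\mu(K)$ is known. What is
missing is that the ramified primes are linked in a nondegenerate way in
$K_\infty$. We formulate this as Theorem \ref{finite}, and we deduce the
formula from it in Section \ref{evaluate}.

The other sections prove Theorem \ref{finite}. In Section \ref{divide} we
divide an elliptic unit by $1-\zeta_p$, once for each ramified nonsplit prime.
This is a form of Kolyvagin's derivative \cite{Kol}, and the induction
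resembles the one Darmon \cite{Dar} uses for circular units. In Section
\ref{supersingular} we study the power residue symbols of the resulting
modular unit at supersingular points, by means of a gluing argument of Ihara
\cite{Ihara}. Such symbols also appear in \cite{Lec} and, as reductions of
elliptic units, in \cite{DHRV}. In Section \ref{kummer} we apply Ratner's
theorem in the manner of Vatsal \cite{Vat} and Cornut \cite{Cor}, and then use
the units to annihilate Galois groups, as Thaine \cite{Tha} does. The method
says nothing about $\lambda$ and $\nu$, and it does not give the exact value
of $\mu(F)$ for general noncyclic $F/K$.

\section{Splitting of primes and local conditions}\label{splitting}

Throughout, $D$ is the discriminant of $K$ and $\O$ is its maximal order. For
a rational prime $v$ we write $K_v=K\otimes\Q_v$ and $\O_v=\O\otimes\Z_v$. By a
{\it split\/} prime we mean a rational prime $v\ne p$ that splits in $K$. We
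identify a nonsplit prime with the prime of $K$ above it.

Let $\I$ be the group of finite ideles of $K$, and let $\sigma_t$ be the Artin
symbol of $t\in\I$. We put $\Gamma=\Gal(K_\infty/K)$, and we let $J$ be the
kernel of the Artin map $\rho:\I\to\Gamma$. We also need the subgroup
$$
J_0=K^*\cdot\Z_p^*\cdot\prod_{v\ne p}\O_v^*\cdot\prod_{q\mid D,\ q\ne p}K_q^*.
$$
It contains the finite ideles of $\Q$, and it contains $K_q^*$ for every
nonsplit $q$. Finally, we put $L_n=\Z_p+p^n\O_p$ and let
$K^{(n)}\subset K_\infty$ be the fixed field of $\rho(L_n^*)$.

\begin{lemma}\label{tower}
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item $J_0$ is a subgroup of finite index in $J$. It contains every $t\in J$
with $t_p\in K^*\Q_p^*$.
\item Nonsplit primes split completely in $K_\infty/K$. Every other prime of
$K$ has finitely many extensions to $K_\infty$.
\item For large $n$, the map $\rho$ identifies $L_n^*/L_{n+1}^*$ with
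$\Gal(K^{(n+1)}/K^{(n)})$, and this group has order $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J'=K^*\Z_p^*\prod_{v\ne p}\O_v^*$. Then $\I/J'$ is the Galois group of
the union of the ring class fields of $p$-power conductor. The map
$\O_p^*/\Z_p^*\to\I/J'$ has finite kernel and cokernel, and $J/J'$ is the
finite torsion subgroup of $\I/J'$. For large $n$ the group $L_n^*/\Z_p^*$ is
isomorphic to $\Z_p$, so it injects into $\Gamma$. This gives (c).

If $q$ is nonsplit, the square of any element of $K_q^*$ lies in $J'$. Hence
$q$ splits completely, and $J'\subset J_0\subset J$.

Suppose that $t\in J$ has $t_p=1$. Some power of $t$ equals $\alpha u$ with
$\alpha\in K^*$ and $u\in\Z_p^*\prod_{v\ne p}\O_v^*$. Looking at $p$ we get
$\alpha\in\Q^*$. The ideal of $t$ is therefore invariant under complex
conjugation, which shows that $t\in J_0$. Since $K^*\Q_p^*\subset J_0$, part
(a) follows. The same argument shows that a uniformizer at a prime above a
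split prime is not in $J$, so its decomposition group is open. The primes
above $p$ are conjugate over $\Q$ and $\rho(\O_p^*)$ is open, so their inertia
groups are open.
\end{proof}

We will use the following standard variant of the Grunwald--Wang theorem.

\begin{lemma}\label{grunwald}
Let $\Sigma_0$ be a finite set of rational primes, and let
$\chi_v:K_v^*\to\mu_p$ be a character for each $v\in\Sigma_0$. There is a
character $\chi:\I/K^*\to\mu_p$ with these local components that, outside
$\Sigma_0$, is ramified only at split primes.
\end{lemma}
\begin{proof}
Put $W=\prod_{v\in\Sigma_0}K_v^*\times\prod_{v\notin\Sigma_0}\O_v^*$. The
kernel of $W/W^p\to\I/K^*\I^p$ is the image of the finite group
$V\subset K^*/K^{*p}$ of classes whose valuations outside $\Sigma_0$ are
divisible by $p$. A nontrivial element of $V$ is not a $p$-th power in
$K(\mu_p)$. By Chebotarev's theorem, $V$ therefore injects into
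$\prod_m\O_m^*/\O_m^{*p}$ for some finite set of split primes
$m\notin\Sigma_0$. We choose characters of these $\O_m^*$ whose product with
the $\chi_v$ is trivial on $V$, and we extend this product to $\I/K^*\I^p$.
\end{proof}

All our upper bounds come from the next theorem. Its proof occupies Sections
\ref{divide}--\ref{kummer}.

\begin{theorem}\label{finite}
Let $S$ be a finite set of nonsplit primes, and for each $q\in S$ let
$k_q/K_q$ be a ramified cyclic extension of degree $p$. Let $q_0\notin S$ be a
nonsplit prime. Let $M$ be the maximal elementary abelian $p$-extension of
$K_\infty$ that is unramified outside $S\cup\{q_0\}$ and whose completions
above each $q\in S$ are contained in $k_q$. Then $M/K_\infty$ is finite.
\end{theorem}

\section{Evaluating $\mu$}\label{evaluate}

In this section we derive our main results from Theorem \ref{finite}. For a
finite Galois $p$-extension $F/K$, we let $R$ be the set of nonsplit primes
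that ramify in $F$. We keep the notation $e_q$ and $g_q$ from Section
\ref{intro}, and for $i\ge1$ we put
$$
a_i(F)=\sum_{q\in R,\ p^i\mid e_q}g_q\ -\ \max_{q\in R,\ p^i\mid e_q}g_q.
$$
An empty sum or maximum is $0$.

\begin{theorem}\label{main}
Let $F/K$ be cyclic of $p$-power degree. For every $i\ge1$, exactly $a_i(F)$ of
the exponents $m_j$ in {\rm(\ref{elementary})} are at least $i$. In
particular, we have $\mu(F)=\sum_{i\ge1}a_i(F)$.
\end{theorem}

The proof combines an upper bound and a lower bound. A prime of $F_\infty$
above a nonsplit prime is completely split over $F$, so it has a class in
$X(F)$.

\begin{lemma}\label{upper}
Let $F/K$ be a finite Galois $p$-extension and let $q_0$ be a nonsplit prime.
Assume that the primes in $R\setminus\{q_0\}$ have cyclic decomposition groups
in $F/K$. Let $X'$ be the quotient of $X(F)$ by the submodule generated by the
classes of the primes above $R\setminus\{q_0\}$. Then $X'$ is finitely
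generated over $\Z_p$.
\end{lemma}
\begin{proof}
We view $X'$ as the Galois group of the maximal unramified abelian pro-$p$
extension of $F_\infty$ in which the primes above $R\setminus\{q_0\}$ split
completely. Put $G=\Gal(F_\infty/K_\infty)$. By Nakayama's lemma over
$\Z_p[G]$, it suffices to show that $\Hom(X',\F_p)^G$ is finite. Since
$H^2(G,\F_p)$ is finite, it is enough to prove the finiteness of the group of
$y\in H^1(K_\infty,\F_p)$ that restrict to an element of $\Hom(X',\F_p)$.

Such a $y$ is trivial on the inertia groups of $F_\infty$. By Lemma
\ref{tower}(b), only finitely many primes of $K_\infty$ that do not lie above
$R$ ramify in $F_\infty$. After passing to a subgroup of finite index, we may
thus assume that $y$ is unramified outside $R$.

For $q\in R\setminus\{q_0\}$, the completion of $F$ at $q$ has a unique
subfield $k_q$ of degree $p$ over $K_q$. At each prime above $q$, the
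character $y$ factors through $\Gal(k_q/K_q)$. Let $S$ be the set of those $q$
for which $k_q/K_q$ is ramified. Then $y$ factors through the finite group
$\Gal(M/K_\infty)$ of Theorem \ref{finite}.
\end{proof}

Suppose that $F/K$ is cyclic and $R$ is nonempty, and let $F'$ be the subfield
of index $p$ in $F$. All primes above $R$ are totally ramified in $F/F'$. It
follows that $F\cap K_\infty\subset F'$, that $X(F)$ and $X(F')$ are modules
over the same ring $\Lambda$, and that $a_i(F')=a_{i+1}(F)$.

\begin{lemma}\label{lower}
In this situation, we have $\mu(F)\ge\mu(F')+a_1(F)$.
\end{lemma}
\begin{proof}
Let $U$ be the unit group of $F_n'$. Chevalley's ambiguous class number
formula gives
$$
\ord_p h(F_n)\ \ge\ \ord_p h(F_n')+p^n\sum_{q\in R}g_q-1
-\ord_p[U:U\cap\Nm F_n^*].
$$
By Hasse's norm theorem, the index on the right is the order of the image of
$U$ under the norm residue symbols at the ramified primes of $F_n/F_n'$. The
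number of such primes that do not lie above $R$ is bounded independently of
$n$.

Let $g=\max_{q\in R}g_q$, and let $F^0\subset F'$ be the subfield of degree
$g$ over $K$. It contains $F\cap K_\infty$, and it contains the decomposition
field of every $q\in R$. A prime $v$ of $F^0_n$ above $R$ therefore has a
unique extension to $F_n$, and for $\varepsilon\in U$ we have
$$
(\varepsilon,F_n/F_n')_v=(\Nm_{F_n'/F_n^0}\varepsilon,F_n/F_n^0)_v.
$$
The symbols above $R$ thus factor through a subgroup of the unit group of
$F^0_n$. As $F_n^0$ is totally complex of degree $2gp^n$, this subgroup can be
generated by $gp^n$ elements. The symbols are killed by $p$, so the index is
at most $p^{gp^n+O(1)}$. We divide the inequality by $p^n$ and let $n$ tend to
infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline X(F)$ be the localization of $X(F)$ at the prime ideal
$p\Lambda$. It has length $\mu(F)$, and we must show that
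$p^{i-1}\overline X(F)/p^i\overline X(F)$ has length $a_i(F)$. If $R$ is
empty, then $\overline X(F)=0$ by Lemma \ref{upper}. Otherwise we use
induction on $[F:K]$.

Choose $q_0\in R$ with $g_{q_0}$ maximal. The primes of $F_\infty$ above $q$
form $g_q$ orbits under $\Gal(F_\infty/F)$. By Lemma \ref{upper}, the module
$\overline X(F)$ is therefore generated by the classes of $a_1(F)$ primes
above $R$. The $p$-th power of such a prime comes from $F'_\infty$. Hence
$p\overline X(F)$ lies in the image of the map
$j:\overline X(F')\to\overline X(F)$ given by extension of ideals, and
$$
\mu(F)=\mathrm{length}\bigl(\overline X(F)/p\overline X(F)\bigr)
+\mathrm{length}\bigl(p\overline X(F)\bigr)\le a_1(F)+\mu(F').
$$
By Lemma \ref{lower} we have equality. So $\overline X(F)/p\overline X(F)$ has
length $a_1(F)$, and $j$ is an isomorphism onto $p\overline X(F)$. The theorem
follows from the relation $a_i(F')=a_{i+1}(F)$.
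\end{proof}

\begin{corollary}\label{degreep}
Let $F/K$ be cyclic of degree $p$, and suppose that exactly $s\ge1$ nonsplit
primes ramify in $F$. Then $\mu(F)=s-1$, and the $p$-power part of
{\rm(\ref{elementary})} is $(\Lambda/p)^{s-1}$.
\end{corollary}

For general $p$-extensions we can still decide whether $\mu$ vanishes.

\begin{theorem}\label{criterion}
Let $F/K$ be a finite Galois $p$-extension. Then $\mu(F)>0$ if and only if at
least two nonsplit primes ramify in $F$.
\end{theorem}
\begin{proof}
If $R$ has at most one element, we apply Lemma \ref{upper} with
$R\subset\{q_0\}$. Suppose that $R$ contains two primes $q_1$ and $q_2$. Their
norms are $1\bmod p$, and the unit group of $K_n$ has at most $p^n$
generators. The ray class group of $K_n$ modulo $q_1q_2$ therefore has
$p$-rank at least $2p^n-p^n$. By Abhyankar's lemma, the corresponding
elementary abelian extension of $K_n$ becomes unramified over $F_\infty$. The
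number of generators of $\Gal(F_\infty/K_n)$ is bounded, so $X(F)/pX(F)$ is
infinite.
\end{proof}

\begin{example}
Take $K=\Q(\sqrt{-3})$, $p=3$ and $F=K(\sqrt[3]d)$ with $d$ cubefree. Then $s$
is the number of primes $q\equiv2\bmod3$ dividing $d$. For $d=22$, $110$ and
$1870$ we get $\mu=1$, $2$ and $3$, in agreement with the computations in
\cite{HW}.
\end{example}

\begin{example}
Take $K=\Q(i)$ and $p=2$. For $F=K(\sqrt{3\cdot17\cdot19})$ we have
$R=\{3,19\}$, so $\mu(F)=1$.

For $F=K(\sqrt[4]{3\cdot7\cdot11^2\cdot19^2})$, the pair $(e_q,g_q)$ equals
$(4,1)$ for $q=3,7$ and $(2,2)$ for $q=11,19$. We find $a_1(F)=4$ and
$a_2(F)=1$. The $2$-power part of {\rm(\ref{elementary})} is
$\Lambda/4\oplus(\Lambda/2)^3$, and $\mu(F)=5$.
\end{example}

\section{Dividing elliptic units}\label{divide}

We need elliptic units in a form that is free of ambiguous roots of unity.
Let $r\ne p$ be an odd prime. Let $E$ be an elliptic curve over an
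algebraically closed field $k$ of characteristic different from $r$, and let
$C\subset E$ be a subgroup of order $r$. There is a function $f_C$ with
divisor $r(0)-\sum_{x\in C}(x)$. For a divisor $\mathfrak d$ of degree $0$ that
is disjoint from $C$, the value $f_C(\mathfrak d)\in k^*$ does not depend on
the scaling of $f_C$. If $\phi:E\to E'$ is an isogeny of degree prime to $r$,
the norm of $f_C$ has the same divisor as $f_{\phi C}$. Hence
\begin{equation}\label{distribution}
f_{\phi C}(\mathfrak d')=f_C(\phi^*\mathfrak d').
\end{equation}

Let $T(E)$ be the product of the Tate modules of $E$ at the primes other than
$r$ and $\mathrm{char}\,k$, and let $V(E)$ be the restricted product of the
corresponding rational Tate modules. We view $V(E)/T(E)$ as a group of torsion
points. A {\it test function\/} is a locally constant, compactly supported
function $\Phi:V(E)\to\Z$ with $\Phi(0)=0$ and $\int\Phi=0$. Choose an integer
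$a\ge1$, prime to $r$ and invertible in $k$, such that $\Phi$ is invariant
under translation by $aT(E)$, and put
$$
e(E,C,\Phi)=f_C\Bigl(\sum_{x\in V(E)/aT(E)}\Phi(x)\,(x/a)\Bigr)\in k^*.
$$
By (\ref{distribution}) this does not depend on $a$, and it is unchanged when
we transport $C$ and $\Phi$ by a quasi-isogeny that is an isomorphism at $r$
and at $\mathrm{char}\,k$. We write $(t\Phi)(x)=\Phi(tx)$. In particular,
\begin{equation}\label{scalar}
e(E,C,t\Phi)=e(E,C,\Phi)\quad\hbox{if $t\in\Q^*$ is a unit at $r$ and at
$\mathrm{char}\,k$.}
\end{equation}
Let $\zeta$ be a primitive $p$-th root of unity, and put $A=\Z[\zeta]$ and
$\pi=1-\zeta$. We extend $e$ linearly to $A$-valued test functions. It then
takes values in $k^*\otimes A$, which we write additively.

From now on we fix $S$ and the fields $k_q$ as in Theorem \ref{finite}. We
also fix a nonsplit prime $\ell\notin S$ and a character $\chi_\ell$ of
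$K_\ell^*$, of one of two types.
\begin{itemize}
\item[(I)] The residue field of $K_\ell$ has order $1\bmod p$, and
$\chi_\ell=1$.
\item[(II)] The prime $\ell$ is inert, $\ell\equiv-1\bmod p$, and $\chi_\ell$
is a ramified character of order $p$ that is trivial on $\Q_\ell^*$.
\end{itemize}
In both cases $p$ divides $\ell^2-1$. Let $S'$ be the set of prime divisors of
$D$ outside $S\cup\{p,\ell\}$. By Lemma \ref{grunwald} there is a character
$\chi:\I/K^*\to\langle\zeta\rangle$ that extends $\chi_\ell$, cuts out $k_q$
for $q\in S$, is trivial on $K_v^*$ for $v\in S'\cup\{p\}$, and is ramified
outside $S\cup\{\ell\}$ exactly at a set $\cM$ of split primes. By prescribing
one more local component, we arrange that $\cM$ is nonempty.

Choose an odd split prime $m_0\notin\cM$, with $m_0\equiv3\bmod4$ if
$K\ne\Q(i)$. Let $\mathfrak m_0$ be a prime of $K$ above it, and let $H$ be a
set of representatives for $(\O/\mathfrak m_0)^*/\{\pm1\}$. If $K\ne\Q(i)$, we
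take $H$ to be the set of squares. The purpose of $H$ is to save a factor $2$,
which matters for $p=2$. We put
$$
\Sigma=S\cup S'\cup\cM\cup\{m_0\},\qquad N=\prod_{v\in\Sigma}v,
$$
and we take for $r$ an odd split prime outside $\Sigma$. Since $\chi$ is
trivial on $K^*$ and on $\Q_\ell^*$, we have
\begin{equation}\label{product}
\prod_{v\in\Sigma}\chi_v(t)=1\qquad\hbox{for }t\in\{-1,\ell\}\cup S\cup S'.
\end{equation}

For $v\in\Sigma$ we define a function $\varphi_v$ on $K_v$. Here $\varpi$
denotes a uniformizer of $K_v$, and $\one$ denotes a characteristic function:
$$
\varphi_v=\begin{cases}
\chi_v\cdot\one_{\O_v\setminus v\O_v}&\hbox{if }v\in S\\
\one_{\O_v}+\one_{\varpi\O_v}&\hbox{if }v\in S'\\
\chi_v\cdot\one_{\O_v^*}&\hbox{if }v\in\cM\\
\one_{\{x\in\O_v^*\,:\ x\bmod\mathfrak m_0\,\in H\}}&\hbox{if }v=m_0.
\end{cases}
$$
For $q\in S$, the function
$\delta_q=(\varphi_q-\one_{\O_q\setminus q\O_q})/\pi$ has values in $A$. For
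$T\subset S$ we put
$$
\Phi_T=\bigotimes_{q\in T}\varphi_q\otimes
\bigotimes_{q\in S\setminus T}\one_{\O_q}\otimes
\bigotimes_{v\in\Sigma\setminus S}\varphi_v,
$$
and we define $\Delta_T$ in the same way, with $\delta_q$ in place of
$\varphi_q$ for $q\in T$.

Let $\cS$ be the $A$-module spanned by the products
$\bigotimes_{v\in\Sigma}\psi_v$ of the following kind. For $v\in S\cup S'$,
the factor $\psi_v$ is any locally constant, compactly supported function
$K_v\to A$. For $v\in\cM$ it is $\varphi_v$. For $v=m_0$ it is supported on
$\O_{m_0}^*$ and factors through $(\O/m_0)^*$. All elements of $\cS$ vanish at
$0$ and have integral $0$.

Let $P\subset\Q^*$ be generated by $-1$ and $S\cup S'$. It acts diagonally on
$\cS$, and we let $\cU$ be the module of coinvariants. We write $[\Phi]$ for
the class of $\Phi$ in $\cU$. The group
$$
J_\Sigma=\prod_{v\in S\cup S'}K_v^*\times\prod_{v\in\cM\cup\{m_0\}}\O_v^*
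$$
acts on $\cS$ and on $\cU$.

\begin{theorem}\label{root}
There are $c_T\in A$ such that the function
$\Psi=\Delta_S+\sum_{T\subsetneq S}c_T\Delta_T$ satisfies
$t[\Psi]=\chi(t)[\Psi]$ for all $t\in J_\Sigma$.
\end{theorem}

We will obtain $[\Psi]$ by dividing $[\Phi_S]$ by $\pi^{\#S}$. The next lemma,
an analogue of Kubert's theorem on the universal distribution
\cite[Ch.\ 1]{KL}, shows that this division is unambiguous.

\begin{lemma}\label{torsionfree}
The module $\cU$ is torsion free.
\end{lemma}
\begin{proof}
For $q\in S\cup S'$, the functions on $K_q$ contain the submodule
$\bigoplus_{j\in\Z}A\one_{q^j\O_q}$. The quotient is the direct sum, over
$j\in\Z$, of the locally constant functions on
$q^j\O_q\setminus q^{j+1}\O_q$ modulo constants. Both modules are free over
$A$ and graded by $\Z$. The element $q$ shifts the grading by one, and
$\Z_q^*$ preserves it. The functions at $m_0$ are graded by $(\O/m_0)^*$.

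Hence $\cS$ has a finite $P$-stable filtration whose quotients are graded by
$\Z^{S\cup S'}\times(\O/m_0)^*$, a set on which $P$ acts freely. Each quotient
is thus induced from a torsion free module for the trivial group. Its
coinvariants are torsion free and its first homology group vanishes. So $\cU$
is a successive extension of torsion free modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{root}]
Consider a product $\Phi=\bigotimes\psi_v\in\cS$ with
$\psi_{m_0}=\varphi_{m_0}$, in which every other $\psi_v$ transforms under
$\O_v^*$ through $\chi_v$ or through the trivial character. We claim that
$[\Phi]$ is an eigenvector for $\prod_{v\in\Sigma}\O_v^*$, with eigenvalues in
$\langle\zeta\rangle$. Only the prime $m_0$ requires an argument.

Let $\epsilon$ be the sign by which $-1$ acts on the product of the other
factors. We write $[\Phi]$ as a sum over $H$. Since $-1\in P$, replacing an
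element of $H$ by its negative multiplies the corresponding term by
$\epsilon$. If $\epsilon=1$, then $[\Phi]$ does not depend on $H$, and
$\O_{m_0}^*$ acts trivially. If $\epsilon=-1$, then $p=2$ and $-1$ is not a
square in $K$. In that case $H$ is the set of squares, and $\O_{m_0}^*$ acts
through a quadratic character. This proves the claim.

For $q\in S\cup S'$, let $\langle q\rangle$ denote $q$ as an element of
$K_q^*\subset J_\Sigma$. On $\cU$ it acts like the unit $q^{-1}$ at the other
primes of $\Sigma$. So it also multiplies $[\Phi]$ by an element of
$\langle\zeta\rangle$. If every $\psi_v$ with $v\ne m_0$ transforms through
$\chi_v$, then (\ref{product}) shows that $\epsilon=1$ and that all these
eigenvalues are given by $\chi$.

Next we show that $J_\Sigma$ acts on $[\Phi_S]$ through $\chi$. It remains to
treat a uniformizer $\varpi$ at a prime $q\in S\cup S'$ that divides $D$. We
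have $\varphi_q=\psi+\chi(\varpi)^{-1}\varpi\psi$, where
$\psi=\chi_q\cdot\one_{\varpi\O_q^*}$ for $q\in S$ and
$\psi=\one_{\varpi\O_q}$ for $q\in S'$. Accordingly we write
$[\Phi_S]=z+\chi(\varpi)^{-1}\varpi z$. The previous paragraph gives
$\varpi^2z=\chi(\varpi)^2z$, and hence
$\varpi[\Phi_S]=\chi(\varpi)[\Phi_S]$.

Finally, we expand the relations
$\pi\delta_q=\varphi_q+(\langle q\rangle^{-1}-1)\one_{\O_q}$ to get
$$
\pi^{\#T}[\Delta_T]=\sum_{T'\subset T}\ \prod_{q\in T\setminus T'}
\bigl(\langle q\rangle^{-1}-1\bigr)\,[\Phi_{T'}].
$$
Each operator $\langle q\rangle^{-1}-1$ multiplies $[\Phi_{T'}]$ by an element
of $\pi A$. By induction on $\#T$ we obtain
$$
[\Phi_T]\in\pi^{\#T}\Bigl([\Delta_T]+\sum_{T'\subsetneq T}A[\Delta_{T'}]\Bigr).
$$
So $[\Phi_S]=\pi^{\#S}[\Psi]$ for some $\Psi$ of the required form. By Lemma
\ref{torsionfree}, the group $J_\Sigma$ acts on $[\Psi]$ through $\chi$.
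\end{proof}

\section{Supersingular points}\label{supersingular}

In this section we show that $\Psi$ cannot be divided any further, and that
this is visible modulo $\ell$. Choose a $\Z$-linear map $A\to\Z$ that lifts
$A\to A/\pi=\F_p$, and let $\Psi^\flat$ be its composition with $\Psi$. We
regard $\Psi$ and $\Psi^\flat$ as functions on $\O/N$.

Let $Y$ be the moduli scheme over $\Z[1/Nr]$ of triples $x=(E,\iota,C)$, where
$\iota:\O/N\to E[N]$ is an isomorphism of groups and $C\subset E$ has order
$r$. Its geometric components are distinguished by the Weil pairing. The
formula
$$
u(x)=f_C\Bigl(\sum_{a\in\O/N}\Psi^\flat(a)\,(\iota a)\Bigr)
$$
defines a unit on $Y$. Its values are of the form $e(E,C,\cdot)$. By Theorem
\ref{root} and (\ref{product}), the diagonal element $\ell\in J_\Sigma$ fixes
$[\Psi]$. So (\ref{scalar}) gives
\begin{equation}\label{diamond}
u(E,\ell\iota,C)=u(E,\iota,C).
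\end{equation}

\begin{theorem}\label{nonconstant}
On each connected component of $Y\otimes\overline\F_\ell$, the function
$u^{(\ell^2-1)/p}$ takes at least two values at the supersingular points.
\end{theorem}

The proof rests on one Fourier coefficient of $u$.

\begin{lemma}\label{expansion}
There is a basis $\omega_1,\omega_2$ of $\O/N$ with the following property.
Let $\zeta_N$ be any primitive $N$-th root of unity. Then the value of $u$ at
the Tate curve $\mathbf G_m/\tq^{\Z}$, with $\iota\omega_1=\tq^{1/N}$,
$\iota\omega_2=\zeta_N$ and $C=\mu_r$, is a constant multiple of a series
$$
1+c_1\tq^{1/N}+\cdots\ \in\ \Z[\zeta_N][[\tq^{1/N}]]
\qquad\hbox{with }c_1\notin p\Z[\zeta_N].
$$
\end{lemma}
\begin{proof}
Put $\vartheta(z,\tq)=(1-z)\prod_{j\ge1}(1-\tq^jz)(1-\tq^j/z)$. We may take
$f_C(z)=\vartheta(z,\tq)^r/\vartheta(z^r,\tq^r)$. We substitute
$z=\tq^{a/N}\zeta_N^b$ with $0\le a<N$. For any basis this gives a series of
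the stated shape. Only $a=1$ and $a=N-1$ contribute to $c_1$, and
$$
c_1=-r\sum_{b\bmod N}\bigl(\Psi^\flat(\omega_1+b\omega_2)
+\Psi^\flat(-\omega_1-b\omega_2)\bigr)\zeta_N^b.
$$

The ring $\Z[\zeta_N]/p$ is the tensor product over $\F_p$ of the rings
$\Z[\zeta_v]/p$ for $v\in\Sigma$, where $\zeta_N=\prod\zeta_v$. For
$\psi:\O/v\to\F_p$ we put
$$
W_v(\psi)=\sum_{b\bmod v}\psi(\omega_1+b\omega_2)\zeta_v^b\ \in\ \Z[\zeta_v]/p.
$$
This vanishes if and only if $\psi$ is constant on the line
$\omega_1+\F_v\omega_2$.

We reduce all local functions modulo $\pi$. For $T\ne S$, the function
$\Delta_T$ has a constant factor $\one_{\O_q}$, so it does not contribute to
$c_1$. For $v\in S'\cup\cM$ the function $\varphi_v$ is even. For $q\in S$,
the difference $\delta_q(-x)-\delta_q(x)$ is constant for $x\ne0$. With
$\varphi_{m_0}(x)+\varphi_{m_0}(-x)=\one_{\O_{m_0}^*}(x)$ we obtain
$$
c_1\equiv-r\prod_{q\in S}W_q(\delta_q)\prod_{v\in S'\cup\cM}W_v(\varphi_v)
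\cdot W_{m_0}(\one_{\O_{m_0}^*})\pmod p.
$$

Each function on the right is nonconstant on $(\O/v)\setminus\{0\}$. For
$\delta_q$ this holds because $\chi_q$ is ramified. The other functions
distinguish the units from the nonzero nonunits, and the latter exist because
$v$ is ramified or split. A nonconstant function on $\F_v^2\setminus\{0\}$
takes different values on two independent vectors, so it is nonconstant on
some line that misses the origin. We choose the basis modulo each $v$
accordingly. Then $c_1\bmod p$ is a tensor product of nonzero elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconstant}]
Let $W$ be the ring of Witt vectors of $\overline\F_\ell$, and fix a component
of $Y\otimes W$. Let $Y_0$ classify a point $x$ of this component together
with an $\ell$-isogeny $x\to x'$, where $x'$ carries the transported level
structure. Let $\overline Y_0$ be its compactification. By Deligne and
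Rapoport \cite[VI.6]{DR}, the curve $\overline Y_0$ is proper over $W$ and
smooth along its cusps, which are disjoint sections. Its special fiber is
reduced and consists of two smooth curves $Z_1$ and $Z_2$ that cross
transversally at the supersingular points. On $Z_1$ the isogeny is the
Frobenius map, and on $Z_2$ its dual is.

Consider the unit $h=u(x)^\ell/u(x')$ on $Y_0$. On $Z_1$ we have
$u(x')=u(x)^\ell$. On $Z_2$ we have $u(x)=u(x')^\ell$, by (\ref{diamond}).
Therefore
$$
h|_{Z_1}=1\qquad\hbox{and}\qquad
h|_{Z_2}=\bigl(u(x')^{(\ell^2-1)/p}\bigr)^p.
$$
Suppose that $u^{(\ell^2-1)/p}$ has the same value $\xi$ at all supersingular
points of our component. Then the constant $\xi^\ell$ on $Z_1$ and the
function $u(x')^{(\ell^2-1)/p}$ on $Z_2$ agree at the crossing points. They
glue to a $p$-th root of $h$ on the special fiber of $Y_0$.

The order of $h$ along a cusp can be computed on the special fiber, so it is
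divisible by $p$. The $\mu_p$-torsor of $p$-th roots of $h$ therefore extends
to an \'etale torsor on $\overline Y_0$, and this torsor is trivial on the
special fiber. By proper base change it is trivial. So $h=h_1^p$ for a unit
$h_1$ on $Y_0$.

We embed $W$ in $\C$, so that $h_1$ becomes a modular function for a
congruence subgroup, without poles in the upper half plane. For a suitable
$\zeta_N$, the Tate curve of Lemma \ref{expansion} lies on our component. We
equip it with the isogeny with kernel $\mu_\ell$. Then $u(x')$ is a series in
$\tq^{\ell/N}$, so after scaling we have
$$
h=1+\ell c_1\tq^{1/N}+\cdots\ \in\ \Z[\zeta_N][[\tq^{1/N}]].
$$
If we scale $h_1$ to have constant term $1$, its coefficients lie in
$\Q(\zeta_N)$. Their denominators are bounded, because $h_1$ times a power of
the discriminant form is a cusp form for a congruence subgroup
\cite[Thm.\ 3.52]{Shimura}. (This way of recognizing $p$-th powers is taken
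from \cite[Ch.\ 4]{KL}.) By Gauss's lemma, the coefficients of $h_1$ lie in
$\Z[\zeta_N]$. Hence $\ell c_1\in p\Z[\zeta_N]$, which contradicts Lemma
\ref{expansion}.
\end{proof}

\section{Finiteness via Kummer theory}\label{kummer}

Throughout this section, $F/K$ is the extension of degree $p$ cut out by
$\chi$, and $\sigma$ is the generator of $\Gal(F_\infty/K_\infty)$ with
$\chi(\sigma)=\zeta$. Note that $F\cap K_\infty=K$, since $\cM$ is nonempty.
We fix a place $w$ of $\Kbar$ above $\ell$, and we identify
$\mu_p(\overline\F_\ell)$ with $\F_p$.

For $\kappa\in K_\infty^*$ we define $\inv(\kappa)\in\F_p$ as follows. In case
(II) it is the valuation of $\kappa$ at $w$. In case (I) we only consider
$\kappa$ that are a unit times a $p$-th power at $w$, and $\inv(\kappa)$ is
the $p$-th power residue symbol of that unit.

\begin{theorem}\label{elements}
For all large $n$ there is an element $\kappa_n\in K^{(n)*}$ such that the
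following hold.
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item $\kappa_n$ is a norm from $FK^{(n)}$.
\item The valuation of $\kappa_n$ is divisible by $p$ at every prime that is
unramified in $FK^{(n)}$ and does not divide $m_0$.
\item The sums
$\theta_n=\sum_{\gamma\in\Gal(K^{(n)}/K)}\inv(\gamma\kappa_n)\gamma^{-1}$ are
the projections of a nonzero element $\theta\in\F_p[[\Gamma]]$.
\end{enumerate}
\end{theorem}

Let $E$ be a model of $\C/\O$ over $\Kbar\subset\C$, and let $C$ be the kernel
of a prime of $\O$ above $r$. We abbreviate $e(E,C,\Phi)$ to $e(\Phi)$, and we
identify $V(E)$ with the finite adeles of $K$ away from $r$. By the main
theorem of complex multiplication \cite[Thm.\ 5.4]{Shimura}, any extension of
$\sigma_t$ to $\Kbar$ carries $E$ to $\C/t^{-1}\O$ and acts on torsion points
as multiplication by $t^{-1}$. Hence $e(\Phi)$ is defined over the maximal
abelian extension of $K$, and
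\begin{equation}\label{galois}
\sigma_te(\Phi)=e(t\Phi)\qquad\hbox{for }t\in\I\hbox{ with }t_r\in\O_r^*.
\end{equation}

We define a function $\varphi_\ell$ on $K_\ell$ by the following table. The
last column gives its integral, with $\O_\ell$ of volume $1$.
$$
\begin{array}{l|l|l}
&\varphi_\ell&\int\varphi_\ell\\ \hline
\hbox{case (I), $\ell$ inert}&\one_{\O_\ell}&1\\
\hbox{case (I), $\ell$ ramified}&\one_{\O_\ell}+\one_{\varpi\O_\ell}&1+\ell^{-1}\\
\hbox{case (II)}&\pi^{-1}(\chi_\ell-1)\cdot\one_{\O_\ell^*}&-(1-\ell^{-2})/\pi
\end{array}
$$
For a $\Z_p$-lattice $L\subset K_p$ we put
$\Xi_L=\one_L\otimes\Psi\otimes\bigotimes\one_{\O_v}$, where $v$ runs over the
primes outside $\Sigma\cup\{p,\ell,r\}$, and we put
$\varepsilon_L=e(\varphi_\ell\otimes\Xi_L)$.

\begin{lemma}\label{eigen}
We have $\sigma_t\varepsilon_L=\chi(t)\varepsilon_L$ for $t\in J_0$, and
$\sigma_t\varepsilon_L=\varepsilon_{t^{-1}L}$ for $t\in K_p^*$. The
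coordinates of $\varepsilon_L$ are units at all primes not dividing $m_0$.
\end{lemma}
\begin{proof}
Let $\psi$ be a function on $K_\ell$ that is invariant under $\Z_\ell^*$. By
(\ref{scalar}), the value $e(\psi\otimes\Xi_L)$ depends on $\Psi$ only through
its class in $\cU$. By Theorem \ref{root} and (\ref{galois}), the group
$J_\Sigma$ acts on this value through $\chi$. Since the diagonal element
$\ell$ fixes $[\Psi]$, formula (\ref{scalar}) also shows that the value does
not change if we replace $\psi(x)$ by $\psi(\ell x)$.

For $t$ a unit or a uniformizer of $K_\ell$, the function
$t\varphi_\ell-\chi(t)\varphi_\ell$ has the form $\psi(\ell x)-\psi(x)$. For
instance, for a unit $t$ in case (II) it is a multiple of
$\one_{\O_\ell}-\one_{\ell\O_\ell}$. So $K_\ell^*$ acts on $\varepsilon_L$
through $\chi$. The remaining generators of $J_0$ fix $\varepsilon_L$ and lie
in the kernel of $\chi$. The formula for $t\in K_p^*$ is a case of
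(\ref{galois}).

At any finite place, $E$ has a smooth model, and we can scale $f_C$ so that
its divisor on this model is horizontal. The points at which we evaluate $f_C$
have nonzero $m_0$-primary part. Away from $m_0$ they therefore do not meet
$C$, and the values are units.
\end{proof}

Let $\cT$ be a set of representatives for $J/J_0$ that contains $1$ and
consists of ideles with $t_\ell=t_r=1$. Since $p/\pi$ is not divisible by any
prime number in $A$, there is a $\Z$-linear map $\pr:A\to\Z$ with
$\pr(p/\pi)=1$. It satisfies
\begin{equation}\label{pr}
\pr(a\cdot p/\pi)\bmod p\ =\ a\bmod\pi\qquad\hbox{for }a\in A.
\end{equation}
We define
$$
\beta_L=\sum_{t\in\cT}\chi(t)^{-1}\sigma_t\varepsilon_L
\qquad\hbox{and}\qquad b_L=(1\otimes\pr)(\beta_L).
$$
The group $J$ acts on $\beta_L$ through $\chi$. So $b_L$ lies in $F_\infty^*$
and has norm $1$ to $K_\infty$. As $L_n^*$ fixes $\beta_{L_n}$ and lies in the
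kernel of $\chi$, the element $b_n=b_{L_n}$ lies in $FK^{(n)}$.

\begin{lemma}\label{norm}
For large $n$, the norm of $b_{n+1}/b_n$ from $FK^{(n+1)}$ to $FK^{(n)}$ is
$b_n/b_{n-1}$.
\end{lemma}
\begin{proof}
The sublattices of index $p$ in $L_n$ are $pL_{n-1}$ and the $p$ lattices
$tL_{n+1}$ with $t\in L_n^*/L_{n+1}^*$. Their characteristic functions add up
to $\one_{L_n}+p\one_{pL_n}$. We have $b_{pL}=b_L$, because $\Q_p^*$ lies in
$J_0$ and in the kernel of $\chi$. By Lemmas \ref{tower}(c) and \ref{eigen} we
get $\Nm(b_{n+1})b_{n-1}=b_n^{p+1}$.
\end{proof}

Let $z\in F_\infty^*$ be a unit above $\ell$ that has norm $1$ to $K_\infty$.
By Hilbert's Theorem 90 we have $z=\sigma\alpha/\alpha$, and the norm
$\Nm\alpha\in K_\infty^*$ is determined by $z$ up to $p$-th powers. We put
$I(z)=\inv(\Nm\alpha)$. The map $I$ is a homomorphism.

We compute $I(b_L)$ on the reduction $(\overline E,\overline C)$ of $(E,C)$ at
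$w$. The curve $\overline E$ is supersingular, and $V(\overline E)$ is the
ring of finite adeles of $K$ away from $r\ell$. We write $\bar e(\Xi)$ for
$e(\overline E,\overline C,\Xi)$. All points of $\ell$-power order reduce to
$0$. For $\psi$ on $K_\ell$ with a given period lattice, the reduction of
$e(\psi\otimes\Xi)$ therefore depends only on the sum of the values of $\psi$.
Comparing with $\psi=\one_{\O_\ell}$, we find
\begin{equation}\label{reduction}
e(\psi\otimes\Xi)\bmod w\ =\ \Bigl(\int\psi\Bigr)\cdot\bar e(\Xi)
\quad\hbox{in }\overline\F_\ell^*\otimes A.
\end{equation}

Let $g$ be an automorphism of $V(\overline E)$ that is linear over the adeles
of $\Q$, and take $\Xi=\Xi_{\O_p}\circ g^{-1}$. As in the proof of Lemma
\ref{eigen}, the choices $\psi=\one_{\O_\ell}$ and $\psi=\one_{\ell\O_\ell}$
give the same left hand side in (\ref{reduction}). Hence $\bar e(\Xi)$ lies in
$\F_{\ell^2}^*\otimes A$. Let
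$$
\mathrm{sym}:\F_{\ell^2}^*\otimes A\longrightarrow\mu_p\otimes A/\pi=\F_p
$$
be induced by raising to the power $(\ell^2-1)/p$, and put
$f(g)=\mathrm{sym}\bigl(\bar e(\Xi_{\O_p}\circ g^{-1})\bigr)$.

\begin{lemma}\label{formula}
There is a constant $c\in\F_p^*$ such that
$$
I(b_{g\O_p})=c\sum_{t\in\cT}f(t^{-1}g)
$$
for every $\Q_p$-linear automorphism $g$ of $K_p$.
\end{lemma}
\begin{proof}
Put $L=g\O_p$ and $\eta=\sum_{t\in\cT}\chi(t)^{-1}\bar e(t\Xi_L)$. Then
$\mathrm{sym}(\eta)=\sum_tf(t^{-1}g)$. By (\ref{galois}) and
(\ref{reduction}), the reduction of $\beta_L$ is $(\int\varphi_\ell)\eta$. We
write $b_L=\sigma\alpha/\alpha$.

In case (I), let $\partial=\sum_{j=0}^{p-1}(p-1-j)\sigma^j$. We have
$(\sigma-1)\partial=\Nm-p$, so $\Nm\alpha=\alpha^p\cdot\partial b_L$. The
prime $\ell$ splits completely in $F_\infty/K$, so $I(b_L)$ is the power
residue symbol of $\partial b_L$ at $w$. The operator $\partial$ acts on
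$\beta_L$ as $p/\pi$. By (\ref{pr}), the symbol equals $\mathrm{sym}(\eta)$ if
$\ell$ is inert. If $\ell$ is ramified, the symbol is computed with the
exponent $(\ell-1)/p$. The extra factor $1+\ell^{-1}$ then gives
$\ell^{-1}\mathrm{sym}(\eta)$.

In case (II), the extension $F_\infty/K_\infty$ is tamely ramified at $w$. The
automorphism $\sigma$ multiplies a uniformizer by a primitive $p$-th root of
unity $\xi$ modulo $w$. The valuation of $\alpha$ equals that of $\Nm\alpha$,
so $b_L\equiv\xi^{I(b_L)}\bmod w$. On the other hand,
$$
\int\varphi_\ell=-\ell^{-2}\cdot\frac{\ell^2-1}p\cdot\frac p\pi,
$$
and (\ref{pr}) shows that $b_L\bmod w$ corresponds to
$-\ell^{-2}\mathrm{sym}(\eta)\in\F_p$.
\end{proof}

To separate the terms of this sum, we use the following consequence of
Ratner's theorem \cite{Ratner}. It appears in \cite{Cor,Vat}, and Shah
\cite{Shah} gives a direct proof. {\it If $\Pi_1,\ldots,\Pi_k$ are pairwise
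noncommensurable, discrete, cocompact subgroups of $\SL_2(\Q_p)$, then the
diagonal image of $\SL_2(\Q_p)$ is dense in
$\prod_i\Pi_i\backslash\SL_2(\Q_p)$.}

\begin{lemma}\label{moves}
For every $n$, there are $\tau\in L_n^*$ and a lattice $L\subset K_p$ with
$I(b_{\tau L})\ne I(b_L)$.
\end{lemma}
\begin{proof}
The group $L_n^*/\Z_p^*$ is uncountable. By Lemma \ref{tower}(a), we can thus
choose $\tau\in L_n^*$ such that the $2\#\cT$ elements $t_p$ and
$\tau^{-1}t_p$, with $t\in\cT$, are distinct modulo $K^*\Q_p^*$. We identify
the $\Q_p$-linear automorphisms of $K_p$ of determinant $1$ with
$\SL_2(\Q_p)$. If the lemma fails for this $\tau$, then Lemma \ref{formula}
gives
\begin{equation}\label{relation}
\sum_{t\in\cT}f(t^{-1}\tau g)-\sum_{t\in\cT}f(t^{-1}g)=0
\qquad\hbox{for all }g\in\SL_2(\Q_p).
\end{equation}

The algebra $B=\End(\overline E)\otimes\Q$ is a definite quaternion algebra.
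It contains $K$, and $B\otimes\Q_p=\End_{\Q_p}(K_p)$. The group $\Pi$ of
elements of norm $1$ in $\End(\overline E)[1/p]$ is discrete and cocompact in
$\SL_2(\Q_p)$. Since $e$ is invariant under quasi-isogenies, we have
$f(\phi g)=f(g)$ for all $\phi\in\Pi$ that preserve $\overline C$ and all
adelic $g$. The function $f$ is also right invariant under an open subgroup.
Hence $g\mapsto f(t^{-1}g)$ is a locally constant function on $\SL_2(\Q_p)$
that is left invariant under a subgroup of finite index in $t_p\Pi t_p^{-1}$.
The same holds for $g\mapsto f(t^{-1}\tau g)$, with $\tau^{-1}t_p$ in place of
$t_p$.

These subgroups are pairwise noncommensurable. Indeed, every subgroup of
finite index in $\Pi$ spans $B$ over $\Q$. If $a\in K_p^*$ and $a\Pi a^{-1}$
is commensurable with $\Pi$, then $a$ normalizes $B$, and the Skolem--Noether
theorem gives $a\in B^*\Q_p^*$. As $a$ commutes with $K$, it lies in
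$K^*\Q_p^*$.

By density, (\ref{relation}) remains true when each of its terms is given its
own variable $g$. So every term is constant, and in particular $f$ is constant
on $\SL_2(\Q_p)$.

For $g\in\SL_2(\Q_p)$, let $x_g$ be the point of $Y$ given by the curve that
is $p$-power isogenous to $\overline E$ and has $p$-adic Tate module $g\O_p$,
with the level structure transported from $a\mapsto a/N$ and $\overline C$.
Then $f(g)=u(x_g)^{(\ell^2-1)/p}$. We claim that every supersingular point
$x'=(E',\iota',C')$ on the component of $x_1$ is some $x_g$.

The degree is a positive definite quaternary form on
$\Hom(\overline E,E')\otimes\Q$, so there is a quasi-isogeny
$\overline E\to E'$ of degree $1$. It is an isomorphism at $\ell$. The Weil
pairings of $x_1$ and $x'$ agree. At each $v\ne\ell,p$ we can therefore
correct the quasi-isogeny by an element of $\SL_2(\Q_v)$, so that it matches
the Tate modules and the level structures. By strong approximation for the
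norm one group of $B$, a single global correction does this at all $v\ne p$.
This proves the claim, and we contradict Theorem \ref{nonconstant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elements}]
We write $b_n/b_{n-1}=\sigma\alpha_n/\alpha_n$ with $\alpha_n\in FK^{(n)}$,
and we put $\kappa_n=\Nm\alpha_n$. Part (a) is clear. By Lemma \ref{eigen},
the ideal of $\alpha_n$ is $\sigma$-invariant away from $m_0$, and this gives
(b). By Lemma \ref{norm}, the $\theta_n$ are the projections of an element
$\theta\in\F_p[[\Gamma]]$.

Suppose that $\theta=0$. There is then an $n_0$ such that
$I(b_{tL_n})=I(b_{tL_{n-1}})$ for all $n>n_0$ and all $t\in K_p^*$. Every
lattice in $K_p$ has the form $tL_n$ with $n\ge0$, and we get
$$
I(b_{tL_n})=I(b_{tL_{\min(n,n_0)}}).
$$
The right hand side does not change if we multiply $t$ by an element of
$L_{n_0}^*$. This contradicts Lemma \ref{moves}.
\end{proof}

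It remains to pair the $\kappa_n$ with the characters of $\Gal(M/K_\infty)$.
We now let the prime $\ell$ vary.

\begin{proof}[Proof of Theorem \ref{finite}]
The group $\Gal(M/K_\infty)$ is a module over the discrete valuation ring
$\Omega=\F_p[[\Gamma]]$. The inertia groups above each prime of
$S\cup\{q_0\}$ generate a cyclic submodule, and the quotient by these
submodules is a quotient of $X(K)$. So the module is finitely generated, and
its torsion submodule is finite. Let $M'$ be the fixed field of the torsion
submodule. Then $G=\Gal(M'/K_\infty)$ is free over $\Omega$, and we must show
that $G=0$.

Let $\ell$ be of type (I) or (II), and assume that $M'/K_\infty$ is unramified
outside $S\cup\{\ell\}$. In case (II), assume that it is unramified at $\ell$
as well. Let $x\in G$ be the local Artin symbol at $w$ of an element of
$K_\ell^*$ with invariant $1$. In case (I) it generates the inertia group, and
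in case (II) it generates the decomposition group. We claim that $x=0$.

By Lemma \ref{tower}(b), there is a nontrivial $\gamma_0\in\Gamma$ that fixes
all primes above $\cM\cup\{m_0\}$. We put
$\kappa_n'=\gamma_0\kappa_n/\kappa_n$. Let $y:G\to\F_p$ be a continuous
character. For large $n$ it extends to a character of the absolute Galois
group of $K^{(n)}$ that is unramified wherever $y$ is. The local Artin symbols
of $\kappa_n'$ then satisfy the reciprocity law
$$
\sum_vy\bigl((\kappa_n',K^{(n)}_v)\bigr)=0.
$$

The terms above $q\in S$ vanish, because there $\kappa_n'$ is a norm from
$k_q$ and $y$ factors through $\Gal(k_q/K_q)$. Outside $S\cup\{\ell\}$, the
character is unramified and the valuation of $\kappa_n'$ is divisible by $p$,
by Theorem \ref{elements}(b) and the choice of $\gamma_0$. These terms vanish
as well. The primes above $\ell$ are the $\gamma^{-1}w$ with
$\gamma\in\Gal(K^{(n)}/K)$. What remains of the sum is
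$$
0=\sum_\gamma\inv(\gamma\kappa_n')\,y(\gamma^{-1}x)
=y\bigl((\gamma_0-1)\theta x\bigr).
$$
This holds for all $y$, so $(\gamma_0-1)\theta x=0$. Since $\theta\ne0$ and $G$
is free, the claim follows.

We first show that $M'/K_\infty$ is unramified at $q_0$. This is automatic if
the norm of $q_0$ is not $1\bmod p$. Otherwise it follows from the claim in
case (I), with $\ell=q_0$. We may now apply the claim in case (II). It shows
that every inert prime $\ell\equiv-1\bmod p$ outside $S$ splits completely in
$M'/K$.

Let $c$ be complex conjugation, and let $\widetilde M$ be the compositum of
$M'$, $cM'$ and $K(\mu_p)$. This field is Galois over $\Q$ and abelian over
$K_\infty$. The restriction map
$\phi:\Gal(\widetilde M/K_\infty(\mu_p))\to G$ is surjective and
$\Gamma$-equivariant. Let $g$ be an element of its domain. By Chebotarev's
theorem, $cg$ is a limit of Frobenius elements of inert primes
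$\ell\equiv-1\bmod p$ outside $S$. Hence $(cg)^2$ acts trivially on $M'$, so
that $\phi(cgc)=-\phi(g)$.

We apply this identity to $g$ and to its conjugate by $\gamma\in\Gamma$. As
$c$ inverts $\Gamma$, we find $\gamma\phi(g)=\gamma^{-1}\phi(g)$. The free
$\Omega$-module $G$ is thus killed by $\gamma^2-1$ for all $\gamma\in\Gamma$,
and we conclude that $G=0$.
\end{proof}

\end{document}
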